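\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=1pt,topsep=3pt}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\scshape\filcenter}{\thesubsection}{1em}{}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{cproof}{\par\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\par\medskip}

\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
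\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\minorp}{\preccurlyeq}
\newcommand{\minorm}{\succcurlyeq}
\newcommand{\restric}{{\upharpoonright}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\size}{size}

\title{A Parity Approach to Temporal Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
\textbf{Abstract.} Carmesin and Turner proved that a nonempty $2$-connected temporal sequence with two lists can be improved unless it is obstructed. They showed that this step can be carried out in polynomial time, and deduced that simultaneous embeddability of such sequences is in~P. We give a short proof of these results.

\hspace{0.4cm}We derive them from a characterisation with a single type of obstruction: a $2$-connected temporal sequence of planar graphs, with any number of lists, has a simultaneous list-embedding if and only if an explicit graph of cubic size has no odd cycle. The only structure theory used is the Tutte decomposition of a planar graph.
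\end{minipage}
\end{center}

\section{Introduction}

A network that changes over time is easiest to follow if it is drawn without crossings at every moment, and if the parts that persist never have to be redrawn. Carmesin and Turner \cite{CT} formalised this using graph minors. In a \emph{temporal sequence} $(G_1,\ldots,G_n)$, one of any two consecutive graphs is a specified minor of the other. A \emph{simultaneous embedding} consists of planar embeddings of all the $G_i$ such that, for any two consecutive graphs, the embedding of the larger induces that of the smaller.

Deciding whether a simultaneous embedding exists is NP-hard in general, by results on simultaneous embedding with fixed edges (SEFE) \cite{Gassner,ADN}. The main theorem of \cite{CT} settles the case where all the $G_i$ are $2$-connected. Its proof simplifies the sequence step by step. Each step removes a piece of one graph and compensates by enlarging a later graph and by adding \emph{lists}, which tie together the orientations of $3$-connected pieces. Five kinds of obstruction can stop this process.

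Our proof leaves the graphs as they are. The following example shows what we look for.

\begin{eg}\label{eg:odd}
Let $D$ consist of four parallel edges $1,2,3,4$ between vertices $p$ and $q$. For $j\in\{2,3,4\}$, obtain $D_j$ by splitting $q$ into two adjacent vertices, one incident with the edges $1$ and $j$ and the other with the remaining two. Contracting the new edge gives back $D$. A simultaneous embedding of $(D_2,D,D_3,D,D_4)$ would embed both copies of $D$ in the same way. Put $[a,b,c]=1$ if the edges $a,b,c$ appear in this cyclic order at $p$, and $[a,b,c]=-1$ otherwise. The graphs $D_2$, $D_4$ and $D_3$ force the first, second and third equality in
\[
[2,3,4]=[1,3,4]=[1,2,4]=[3,2,4]=-[2,3,4].
\]
So there is no simultaneous embedding.
\end{eg}

In general, an embedding of a $2$-connected graph is described by signs of this kind, which we call \emph{bits}. Both the minor relations and the lists amount to equalities between bits. We record these in a \emph{conflict graph} (Definition~\ref{dfn:conflict}), whose odd cycles are the contradictions of the above form. We show that nothing else can go wrong.

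\begin{thm}\label{thm:parity}
A $2$-connected temporal sequence of planar graphs, together with any set of lists, has a simultaneous list-embedding if and only if its conflict graph is bipartite.
\end{thm}

From this we obtain the main theorem of \cite{CT} together with its algorithmic strengthening (Theorems~3.5 and~3.6 there). The terms in it are recalled in Section~\ref{sec:main}.

\begin{thm}[Carmesin and Turner]\label{thm:main}
Let $\Gcal$ be a nonempty $2$-connected temporal sequence, and let $L$ and $M$ be lists for $\Gcal$. If $(\Gcal,\{L,M\})$ is not obstructed, then it has an improvement. Moreover, in polynomial time one can find an obstruction or an improvement.
\end{thm}

\begin{cor}[Carmesin and Turner]\label{cor:poly}
Simultaneous embeddability of $2$-connected temporal sequences can be decided in polynomial time.
\end{cor}

The difficulty in Theorem~\ref{thm:parity} is that a $2$-colouring of the conflict graph need not describe embeddings. Already for the graph $D$, there are sixteen ways to give signs to the four triples of edges, and only six come from cyclic orders. We repair the colouring by one lemma about cyclic orders on finite sets, the Rounding Lemma. The repair takes place only in the proof. The algorithm just tests bipartiteness, so there are no intermediate sequences whose size or shape has to be controlled.

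Several ingredients have predecessors. Comparing orientations by means of theta graphs is the idea behind the disagreeable obstructions of \cite{CT}. For SEFE with a $2$-connected common graph there are linear-time algorithms \cite{ADFPR,HJL}, and Schaefer \cite{Schaefer} gave parity characterisations for several cases of SEFE. The closest analogues of Theorem~\ref{thm:parity} are McConnell's characterisation of the consecutive-ones property by a bipartite incompatibility graph \cite{McConnell}, and the test for level planarity of Randerath et al.\ \cite{Randerath}. The latter was justified in \cite{BRS} via a Hanani--Tutte theorem \cite{FPSS}; the original greedy argument fails \cite{FPRS}. Splitting a cyclic order into smaller ones, and merging two cyclic orders that agree on their common elements, are familiar from the algorithms for Simultaneous PQ-Ordering \cite{BR} and Synchronized Planarity \cite{BFR}. Our Lemma~\ref{lem:reduce} is a unique decomposition statement in the spirit of Cunningham and Edmonds \cite{CE}, and the Rounding Lemma is proved by removing peaks, as in Newman's lemma \cite{Newman}. None of these results is used in our proof.

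Section~\ref{sec:prelims} fixes notation. In Section~\ref{sec:main} we define the conflict graph and derive Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}. Section~\ref{sec:obs} shows that odd cycles are obstructions, and Sections~\ref{sec:round} and~\ref{sec:embed} show that they are the only ones. We close with some remarks in Section~\ref{sec:conc}.

\section{Temporal sequences}\label{sec:prelims}

Graphs may have parallel edges. A graph is \emph{$2$-connected} if it is connected, has at least two edges, and has no loop and no cutvertex. A temporal sequence is \emph{$2$-connected} if all its graphs are. An \emph{embedding} is a planar rotation system; its \emph{reorientation} is obtained by reversing all rotations. A \emph{triple} is a set of three elements.

As in \cite{CT}, the notation $H\minorp G$ includes the way in which the minor is taken: we know which edges are deleted, which are contracted, and which vertices of $G$ give rise to each vertex of $H$. Loops are deleted rather than contracted. Edges keep their names, so $E(H)\se E(G)$. An embedding $\phi$ of $G$ induces an embedding $\phi\restric H$ of $H$. Here deleting an edge removes it from the rotations, and contracting an edge $g=uv$ replaces $g$ in the rotation at $u$ by the other edges at $v$, in the order in which they follow $g$ at $v$.

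Let $p$ and $q$ be distinct vertices of a $2$-connected graph $G$. A \emph{$2$-component} at $\{p,q\}$ is either a single edge $pq$, or the set of all edges with an endvertex in some fixed component of $G-p-q$. If there are at least three $2$-components, then $\{p,q\}$ is a \emph{tuplet}.

A \emph{branch} at an inner node $t$ of a tree $T$ is the set of leaves of $T$ in a component of $T-t$. The node $t$ \emph{separates} a set of leaves if no two of them lie in the same branch. Every triple of leaves is separated by exactly one node, its \emph{median}.

We use the Tutte decomposition in the following standard form, also known as the SPQR-tree.

\begin{thm}[\cite{MacLane,Tutte,HT73,DT}]\label{thm:tutte}
For every $2$-connected graph $G$ one can compute in polynomial time a tree $T(G)$ whose leaves are the edges of $G$, and a graph for each inner node $t$, called its \emph{torso}, such that the following hold.
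\begin{enumerate}
\item Each torso is a cycle, a simple $3$-connected graph, or a \emph{bond}, that is, two vertices joined by at least three edges. Its edges correspond bijectively to the branches at $t$. The graph $G$ arises from the torso by replacing each edge $pq$ by its branch, which forms a connected subgraph meeting the rest of $G$ exactly in $p$ and $q$.
\item The nodes whose torsos are bonds correspond to the tuplets, and their branches are the $2$-components. In any embedding of $G$, each of these branches occupies a segment of the rotation at either vertex of the tuplet.
\item An embedding of $G$ induces an embedding of each torso, by keeping one $p$--$q$ path in the branch of each edge $pq$. The result does not depend on the paths. This gives a bijection between the embeddings of $G$ and the choices of one embedding for every torso.
\end{enumerate}
\end{thm}

We identify tuplets with their nodes, and call the nodes with $3$-connected torsos \emph{$3$-blocks}. A cycle has one embedding. The embeddings of a bond correspond to the cyclic orders of its edges at one vertex, the order at the other vertex being the reverse. A planar $3$-connected torso has two embeddings, which are reorientations of each other \cite{Whitney}.

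A \emph{list} for a temporal sequence partitions a set of $3$-blocks of its graphs into parts, and specifies an embedding for the torso of each of these $3$-blocks. A choice of embeddings \emph{satisfies} the list if, within each part, either all torsos have their specified embedding or none has. A \emph{simultaneous list-embedding} for a set of lists is a simultaneous embedding that satisfies each of them.

\begin{dfn}[Bit]
Let $G$ be $2$-connected and planar. The \emph{bits} of $G$ are the following functions from the set of embeddings of $G$ to $\{1,-1\}$.
\begin{enumerate}
\item For a $3$-block $t$ and an embedding of its torso, the function that is $1$ exactly when this embedding is induced.
\item For a tuplet $t$ and edges $a,b,c$ separated by $t$, the function $[a,b,c]_t$ that is $1$ exactly when the branches containing $a,b,c$ appear in this cyclic order at $p$. Here $p$ is a vertex of $t$ that is fixed once and for all.
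\end{enumerate}
In both cases we say that the bit is \emph{located} at $t$.
\end{dfn}

If $\beta$ is a bit, then so is $-\beta$. By Theorem~\ref{thm:tutte}(iii), an embedding is determined by the values of the bits, and bits located at different nodes are different functions.

\section{Main results}\label{sec:main}

Let $H\minorp G$. For a function $\beta$ on the embeddings of $H$, define $\beta^G$ on the embeddings of $G$ by $\beta^G(\phi)=\beta(\phi\restric H)$. The next lemma is proved in Section~\ref{sec:obs}.

\begin{lem}\label{lem:lift}
Let $H\minorp G$ be $2$-connected planar graphs. If $\beta$ is a bit of $H$, then $\beta^G$ is a bit of $G$, and it can be found in polynomial time.
\end{lem}

\begin{dfn}[Conflict graph]\label{dfn:conflict}
Let $\Gcal=(G_1,\ldots,G_n)$ be a $2$-connected temporal sequence of planar graphs with a set $\Lcal$ of lists. The vertex set of the \emph{conflict graph} is the disjoint union of the sets of bits of the $G_i$. Its edges join
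\begin{enumerate}
\item $\beta$ to $-\beta$, for every bit $\beta$;
\item $\beta$ to $-\beta^G$, for all consecutive graphs $H\minorp G$ of $\Gcal$ and every bit $\beta$ of $H$;
\item $\beta$ to $-\beta'$, whenever $\beta$ and $\beta'$ are the bits of the embeddings specified for two $3$-blocks in the same part of a list in $\Lcal$.
\end{enumerate}
\end{dfn}

The conflict graph has $O(\sum_i|E(G_i)|^3)$ vertices, and by Lemma~\ref{lem:lift} it can be built in polynomial time. By a \emph{colouring} we mean a proper colouring $\chi$ of it with the colours $1$ and $-1$. The three kinds of edges then say that
\begin{equation}\label{eq:colouring}
\chi(-\beta)=-\chi(\beta),\qquad \chi(\beta^G)=\chi(\beta),\qquad \chi(\beta')=\chi(\beta).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:poly}, given Theorem~\ref{thm:parity} and Lemma~\ref{lem:lift}]
Test each graph for planarity \cite{HT74}. If all are planar, build the conflict graph and test whether it is bipartite.
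\end{proof}

We now recall from \cite{CT} the terms in Theorem~\ref{thm:main}; they are needed in this section only. In that theorem, sequences are normalised to the form $G_1\minorm G_2\minorp G_3\minorm\cdots\minorp G_n$ with $n$ odd, and each list covers the $3$-blocks of all graphs of odd index. As a list specifies embeddings for these, all the $G_i$ are planar.

Two lists form an \emph{uncombinable obstruction} if no choice of embeddings for the $3$-blocks satisfies both. A sequence with two lists is \emph{obstructed} if it contains an uncombinable obstruction or an obstruction of one of four other kinds. We prove Theorem~\ref{thm:main} with uncombinable obstructions alone, so we omit the definitions of the others.

A $2$-connected graph is \emph{nice} if any two tuplets have distance at least two, and each vertex of a tuplet is incident with exactly one edge of each $2$-component there. A sequence is \emph{nice} if its graphs of odd index are. The \emph{flexibility} $\Cbb(G)$ of a cycle is $1$. For any other $2$-connected graph $G$, suppress the vertices of degree two and put
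\[
\Cbb(G)=1+2\alpha+6\sum_{t}\bigl(c(t)-2\bigr)-\gamma .
\]
Here $t$ ranges over the tuplets, $c(t)$ is the number of $2$-components at $t$, and $\gamma$ counts the $2$-components at tuplets that are single edges. The number $\alpha$ counts the $2$-separators that have exactly two $2$-components and whose vertices are not separated by another $2$-separator. Since $\gamma\leqslant\sum_t c(t)\leqslant 3\sum_t(c(t)-2)$, we always have $\Cbb(G)\geqslant1$. Finally, let
\[
\Cbb(\Gcal)=\sum_{i\text{ odd}}(n-i+1)\,\Cbb(G_i)\qquad\text{and}\qquad\size(\Gcal)=\sum_{i\text{ odd}}|E(G_i)|.
\]

\begin{dfn}[Improvement {\cite[Definition~3.4]{CT}}]\label{dfn:improvement}
An \emph{improvement} of $(\Gcal,\{L,M\})$ is a nice sequence $\Gcal'$ with two lists such that
\begin{enumerate}
\item it has a simultaneous list-embedding if and only if $(\Gcal,\{L,M\})$ has one;
\item $\size(\Gcal')\leqslant100\size(\Gcal)^2$; and
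\item if $\Gcal$ is nice, then $\Cbb(\Gcal')\leqslant\Cbb(\Gcal)-1$ and $\size(\Gcal')\leqslant\size(\Gcal)+13\,\Cbb(\Gcal)^2$.
\end{enumerate}
As in \cite{CT}, the empty sequence is allowed and counts as embeddable.
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:parity} and Lemma~\ref{lem:lift}]
Build the conflict graph. If it is bipartite, then there is a simultaneous list-embedding. As $\Cbb(\Gcal)\geqslant1$, the empty sequence is an improvement. So assume that it is not bipartite, and hence that there is no simultaneous list-embedding.

\textbf{Case 1:} $n=1$. By Theorem~\ref{thm:tutte}(iii), every choice of embeddings for the $3$-blocks is induced by an embedding of $G_1$. So $L$ and $M$ form an uncombinable obstruction.

\textbf{Case 2:} $n\geqslant3$. Then $\Cbb(\Gcal)\geqslant n\,\Cbb(G_1)+\Cbb(G_n)\geqslant4$. Obtain $W$ by gluing two copies of $K_4$ along an edge and deleting that edge. This graph has one $2$-separator, two $3$-blocks and no tuplet. So the sequence $(W)$ is nice, and has size $10$ and flexibility $3$. Take two lists that each put both $3$-blocks into one part, and whose specified embeddings differ on exactly one $3$-block. They form an uncombinable obstruction, so $(W)$ with these lists is an improvement.
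\end{proof}

\begin{rem}
Definition~\ref{dfn:improvement} asks for no structural relation between $\Gcal$ and $\Gcal'$, so the substance of Theorem~\ref{thm:main} lies in its time bound. The proof in \cite{CT} reaches the empty sequence or an obstruction through many local modifications. We get there in one step and do not reproduce those modifications. Their structural role is taken over by Theorem~\ref{thm:parity}, which finds the obstruction in the given sequence itself.
\end{rem}

\noindent\textbf{Overall structure of the proof of Theorem~\ref{thm:parity}.} A colouring gives a sign to every triple of branches at every tuplet. We have to reverse some of these signs to obtain cyclic orders, and we have to reverse the same ones in consecutive graphs. The Rounding Lemma (Section~\ref{sec:round}) does this, provided that consecutive graphs have the same indecomposable sign patterns, called cores. The Core Lemma (Section~\ref{sec:embed}) says that they do.

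\section{Obstructions}\label{sec:obs}

In this section we prove Lemma~\ref{lem:lift} and the easy implication of Theorem~\ref{thm:parity}. Throughout, $G$ and $H$ are $2$-connected and planar.

A \emph{theta} in $G$ is the union of three internally disjoint paths between two vertices $u$ and $v$. Choose edges $a,b,c$, one on each path. For an embedding $\phi$ of $G$, let $\beta(\phi)=1$ if the paths through $a,b,c$ leave $u$ in this cyclic order, and $\beta(\phi)=-1$ otherwise. We say that the triple $\{a,b,c\}$ \emph{carries} the functions $\beta$ and $-\beta$.

\begin{lem}\label{lem:theta}\leavevmode
\begin{enumerate}
\item If $\{a,b,c\}$ carries $\beta$ in $G$, then $\beta$ is a bit located at the median $t$ of $\{a,b,c\}$ in $T(G)$. If $t$ is a tuplet, then $\beta=\pm[a,b,c]_t$.
\item Every bit is carried by some triple. The bit $[a,b,c]_t$ is carried by $\{a,b,c\}$.
\item If $H\minorp G$ and a triple carries $\beta$ in $H$, then it carries $\beta^G$ in $G$.
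\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Theta$ be the theta that defines $\beta$. Consider a branch $B$ at $t$ that contains an edge of $\Theta$, and let $pq$ be its edge in the torso. At least two of $a,b,c$ lie outside $B$. So $B$ divides the edges of $\Theta$ into two nonempty classes that share no vertices other than $p$ and $q$. Whenever a theta is divided in this way, one class is a $p$--$q$ subpath of one of its three paths. The class outside $B$ has edges on two of the paths, so the class inside $B$ is a $p$--$q$ path.

Hence $\Theta$ is a subdivision of a theta $\Theta'$ in the torso of $t$. By Theorem~\ref{thm:tutte}(iii), the value of $\beta$ can be read off from $\Theta'$ in the embedding of the torso. The torso is not a cycle, since it contains $\Theta'$. If it is $3$-connected, then $\beta$ takes opposite values on its two embeddings. If it is a bond, then the edges of $\Theta'$ correspond to the branches containing $a,b,c$, and $\beta=\pm[a,b,c]_t$.

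(ii) Let $t=\{p,q\}$ be a tuplet that separates $\{a,b,c\}$. By $2$-connectivity, each of $a,b,c$ lies on a $p$--$q$ path within its branch, and these paths form the required theta. If $t$ is a $3$-block, take a theta in its torso and replace each edge by a path in the corresponding branch. Three edges, one on each of the three resulting paths, have median $t$. By (i) they carry the two bits located at $t$.

(iii) Let $\Theta$ be the theta that defines $\beta$, and undo the minor operations one at a time. When the contraction of an edge $g$ is undone and both endvertices of $g$ are incident with edges of $\Theta$, add $g$ to $\Theta$. As $\Theta$ has maximum degree three, this just lengthens one of its paths. In all other cases keep the edges of $\Theta$ as they are. No step changes the cyclic order of the three paths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Find a triple that carries $\beta$, as in the proof of Lemma~\ref{lem:theta}(ii). By parts (iii) and (i) of that lemma, $\beta^G$ is a bit, and the position of the triple in $T(G)$ determines it up to sign. To find the sign, evaluate $\beta^G$ on one embedding of $G$.
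\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem~\ref{thm:parity}]
Given a simultaneous list-embedding $(\phi_1,\ldots,\phi_n)$, give each bit $\beta$ of $G_i$ the colour $\beta(\phi_i)$. This satisfies \eqref{eq:colouring}.
\end{proof}

\section{Making things round}\label{sec:round}

This section is about finite sets and involves no graphs.

\subsection{Frames}

An \emph{orientation} of a set $X$ assigns a sign $x(a,b,c)\in\{1,-1\}$ to any three distinct elements $a,b,c$, in such a way that exchanging two arguments reverses the sign. We regard a cyclic order as the orientation that is $1$ when $a,b,c$ appear in this order. Both orientations of a triple are cyclic orders.

A \emph{split} of $x$ is a bipartition $(A,B)$ of $X$ with $|A|,|B|\geqslant2$ such that
\[
x(a,b,b')=x(a',b,b')\qquad\text{and}\qquad x(b,a,a')=x(b',a,a')
\]
for all distinct $a,a'\in A$ and distinct $b,b'\in B$. We call $x$ \emph{prime} if $|X|\geqslant4$ and $x$ has no split. A cyclic order is never prime: if $|X|\geqslant4$, take two consecutive elements for $A$.

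\begin{dfn}[Frame]
A \emph{star} on a set $E$ is a partition $P$ of $E$ into at least four parts, together with an orientation $x_P$ of the set of parts. We do not distinguish between the stars given by $x_P$ and by $-x_P$. A \emph{frame} on $E$ is a set of stars such that, for any two of them, $E$ is the union of a part of one and a part of the other.
\end{dfn}

A partition \emph{separates} $Q\se E$ if no two elements of $Q$ lie in the same part. In this case every orientation of its parts induces an orientation of $Q$. No triple is separated by two stars of a frame, since one of the two parts that cover $E$ contains two of its elements.

\begin{dfn}[Core, correction]
Let $\Fcal$ be a frame.
\begin{enumerate}
\item A \emph{core} of $\Fcal$ is a set $Q$ that is separated by a star $P\in\Fcal$ and on which $x_P$ is prime. This orientation of $Q$, up to sign, is part of the data of the core.
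\item Choose a cyclic order $\sigma_P$ of the parts of each $P\in\Fcal$. The resulting \emph{correction} of $\Fcal$ is the set of triples in $E$ that are separated by some $P\in\Fcal$ and on which $\sigma_P$ and $x_P$ differ.
\end{enumerate}
\end{dfn}

The set of corrections does not depend on the signs of the $x_P$, as $-\sigma_P$ is a cyclic order too. We call $\Fcal$ \emph{reduced} if every $x_P$ is prime.

\begin{lem}\label{lem:reduce}
For every frame $\Fcal$ on $E$ there is exactly one reduced frame $\Fcal^*$ on $E$ with the same cores. Every correction of $\Fcal^*$ is a correction of $\Fcal$.
\end{lem}

\begin{proof}
Suppose that some $x_P$ has a split $(A,B)$. Obtain $P_A$ from $P$ by merging the parts in $B$ into one, and $P_B$ by merging the parts in $A$. By the definition of a split, both inherit an orientation from $x_P$. Replace $P$ by $P_A$ and $P_B$, discarding either of them if it has only three parts. The result is a frame, because the two merged parts cover $E$ and both new partitions are coarser than $P$.

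The cores do not change. Indeed, a core separated by $P$ is prime, so it meets at most one part in $A$ or at most one part in $B$. Hence it is separated by $P_B$ or by $P_A$. Conversely, every set separated by $P_A$ or $P_B$ is separated by $P$, with the same orientation.

Next, let cyclic orders of $P_A$ and $P_B$ be given; for a discarded partition take its own orientation. Cut each of them open by removing the merged part, and concatenate the two linear orders to a cyclic order of $P$. Each triple separated by $P$ is separated by exactly one of $P_A$ and $P_B$, and keeps the sign it has there. So every correction of the new frame is a correction of the old one.

Both $P_A$ and $P_B$ have fewer parts than $P$. So by repeating this step we arrive at a reduced frame with the required properties.

For uniqueness, let $\Fcal'$ and $\Fcal''$ be reduced frames with the same cores, and let $P\in\Fcal'$. A transversal $Q$ of $P$ is a core, so it is separated by some $R\in\Fcal''$, and $x_R=\pm x_P$ on $Q$. Extend $Q$ to a transversal of $R$. This is again a core. The star of $\Fcal'$ that separates it also separates $Q$, and so is $P$. Hence $Q$ was already a transversal of $R$.

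Now exchange one element of $Q$ for another element of the same part of $P$. By the same argument, the new set is a transversal of a star of $\Fcal''$. That star is $R$, since the new set shares a triple with $Q$. So the two exchanged elements lie in the same part of $R$. Thus $P=R$, and by symmetry $\Fcal'=\Fcal''$.
\end{proof}

\subsection{The Rounding Lemma}

For $K\se E$, the \emph{restriction} $\Fcal\restric K$ is obtained by intersecting all parts with $K$, discarding empty parts, and then discarding the stars left with fewer than four parts. It is a frame on $K$, and its cores are the cores of $\Fcal$ contained in $K$.

A \emph{chain} is a sequence of frames $\Fcal_1,\ldots,\Fcal_n$ on sets $E_1,\ldots,E_n$ such that, for each $i<n$, one of $E_i$ and $E_{i+1}$ contains the other, and $\Fcal_i$ and $\Fcal_{i+1}$ have the same cores within the smaller set.

\begin{lem}[Rounding Lemma]\label{lem:round}
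For every chain there are corrections $C_i$ of $\Fcal_i$ such that, for each $i<n$, the sets $C_i$ and $C_{i+1}$ contain the same triples of $E_i\cap E_{i+1}$.
\end{lem}

\begin{proof}
By inserting restrictions, we may assume that consecutive sets differ in at most one element and that $E_1=E_n=\emptyset$. By Lemma~\ref{lem:reduce}, we may also assume that all frames are reduced. For such chains we use induction on $\sum_i(|E_i|+1)$. The case $n=1$ is trivial. If $E_i=E_{i+1}$ for some $i$, then $\Fcal_i=\Fcal_{i+1}$ by Lemma~\ref{lem:reduce}, and we omit one of the two.

Otherwise, let $E=E_i$ be a largest set. Then $1<i<n$, and there are $e,f\in E$, possibly equal, with $E_{i-1}=E-e$ and $E_{i+1}=E-f$. Put $K=E\setminus\{e,f\}$.

\begin{claim}\label{claim:twins}
We may assume that every part of a star of $\Fcal_i$ that meets both $E-e$ and $E-f$ also meets $K$.
\end{claim}
\begin{cproof}
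This can only fail if $e\neq f$ and $\{e,f\}$ is a part of some $P\in\Fcal_i$. For any other star $R\in\Fcal_i$, consider parts of $P$ and $R$ that cover $E$. The part of $P$ is not $\{e,f\}$, as $R$ has at least four parts. So the part of $R$ contains $e$ and $f$. Thus $e$ and $f$ share a part in every star, and exchanging them fixes $\Fcal_i$ and each of its corrections. Exchanging the names $e$ and $f$ in all of $\Fcal_i,\ldots,\Fcal_n$ therefore gives an equivalent problem, with sets of the same sizes. In it we have $E_{i-1}=E_{i+1}$, and then the assertion is trivial.
\end{cproof}

Replace $\Fcal_i$ by $(\Fcal_i\restric K)^*$. This gives a smaller chain. By induction we obtain corrections $C_j$ of $\Fcal_j$ for all $j\neq i$ that agree as required, and such that $C_{i-1}$ and $C_{i+1}$ contain the same triples of $K$. It remains to extend these two to a correction of $\Fcal_i$.

By Lemma~\ref{lem:reduce} we have $\Fcal_{i-1}=(\Fcal_i\restric(E-e))^*$, and so $C_{i-1}$ is a correction of $\Fcal_i\restric(E-e)$. Hence it arises from a choice, for each $P\in\Fcal_i$, of a cyclic order $\sigma_P^-$ of the parts of $P$ that meet $E-e$. (If there are only three such parts, then $\sigma_P^-$ is given by $x_P$.) Likewise, $C_{i+1}$ arises from cyclic orders $\sigma_P^+$ of the parts that meet $E-f$.

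By Claim~\ref{claim:twins}, any three parts common to $\sigma_P^-$ and $\sigma_P^+$ are represented by a triple in $K$. This triple lies in both or neither of $C_{i-1}$ and $C_{i+1}$. So $\sigma_P^-$ and $\sigma_P^+$ agree on their common parts. The only other parts that $P$ can have are $\{e\}$ and $\{f\}$. Insert each of them into the gap of the common order prescribed by $\sigma_P^-$ or $\sigma_P^+$, or anywhere if it occurs in neither. This gives a cyclic order $\sigma_P$ of all parts of $P$ that extends both. The orders $\sigma_P$ define the required correction $C_i$.
\end{proof}

\section{From colourings to embeddings}\label{sec:embed}

We now prove the `if' part of Theorem~\ref{thm:parity}. Fix a colouring $\chi$ of the conflict graph, and let $G$ be a graph of the sequence. For each tuplet $t$ of $G$,
\[
x_t(a,b,c)=\chi\bigl([a,b,c]_t\bigr)
\]
depends only on the branches containing $a,b,c$. By \eqref{eq:colouring}, it defines an orientation of the set of branches at $t$. So each tuplet with at least four branches gives a star on $E(G)$. These stars form a frame $\Fcal(G)$: for two nodes of a tree, the branches at each of them in the direction of the other together contain all leaves.

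\begin{lem}[Core Lemma]\label{lem:core}
Let $H\minorp G$ be consecutive graphs of the sequence. Then the cores of $\Fcal(H)$ are exactly the cores of $\Fcal(G)$ that are contained in $E(H)$.
\end{lem}

\begin{proof}[Proof of the `if' part of Theorem~\ref{thm:parity}, given the Core Lemma]
The frames $\Fcal(G_1),\ldots,\Fcal(G_n)$ form a chain. Let $C_1,\ldots,C_n$ be the corrections provided by the Rounding Lemma. We define an embedding $\phi_i$ of $G_i$ by Theorem~\ref{thm:tutte}(iii). At the tuplets with at least four branches, use the cyclic orders that define $C_i$. At a $3$-block or a tuplet with three branches there are just two bits, and we embed the torso so that their values are their colours. By \eqref{eq:colouring}, all lists are satisfied.

Suppose that a triple $\tau$ carries a bit $\beta$ of $G_i$. By Lemma~\ref{lem:theta}(i) and the choice of $\phi_i$,
\begin{equation}\label{eq:flip}
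\beta(\phi_i)=\begin{cases}-\chi(\beta)&\text{if }\tau\in C_i,\\ \phantom{-}\chi(\beta)&\text{if }\tau\notin C_i.\end{cases}
\end{equation}
Now let $G_j\minorp G_i$ be consecutive graphs, and let $\beta$ be a bit of $G_j$. By Lemma~\ref{lem:theta}, some triple $\tau$ carries $\beta$ in $G_j$ and carries $\beta^{G_i}$ in $G_i$. These two bits have the same colour, and $\tau$ lies in both or neither of $C_j$ and $C_i$. So \eqref{eq:flip} gives
\[
\beta(\phi_j)=\beta^{G_i}(\phi_i)=\beta(\phi_i\restric G_j).
\]
As the bits determine the embedding, $\phi_j=\phi_i\restric G_j$. Hence $(\phi_1,\ldots,\phi_n)$ is a simultaneous list-embedding.
\end{proof}

\begin{proof}[Proof of the Core Lemma]
Let $Q\se E(H)$ with $|Q|\geqslant4$.

\begin{claim}\label{claim:down}
If a tuplet $t$ of $G$ separates $Q$, then a tuplet $s$ of $H$ separates $Q$, and on $Q$ we have $x_s=x_t$ or $x_s=-x_t$.
\end{claim}
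\begin{cproof}
Let $t=\{p,q\}$, and intersect the branches at $t$ with $E(H)$. In $H$, the resulting edge sets can share only the images of $p$ and $q$. At least four of these sets are nonempty, and $H$ is $2$-connected. So the images are two distinct vertices of $H$ and form a tuplet $s$. Each branch at $s$ lies within a branch at $t$, and so $s$ separates $Q$.

In an embedding of $G$, each branch at $t$ occupies a segment of the rotation at $p$. Since $p$ and $q$ are never identified, deleting or contracting an edge of one branch alters only the segment of that branch. Hence the branches that meet $Q$ have the same cyclic order at $p$ in $G$ as at the image of $p$ in $H$. So $[a,b,c]_s^G=\varepsilon\,[a,b,c]_t$ for all distinct $a,b,c\in Q$, where the sign $\varepsilon$ depends only on the vertices fixed in $s$ and $t$. Now apply \eqref{eq:colouring}.
\end{cproof}

\begin{claim}\label{claim:split}
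Suppose that a tuplet $s$ of $H$ separates $Q$, and that an edge of $T(G)$ divides $Q$ into sets $A$ and $B$ of size at least two. Then $(A,B)$ is a split of $x_s$ on $Q$.
\end{claim}
\begin{cproof}
Let $a,a'\in A$ and $b,b'\in B$ be distinct. The triples $\{a,b,b'\}$ and $\{a',b,b'\}$ have the same median in $T(G)$. It lies on the side of $B$, and $a$ and $a'$ are in the same branch there. By Lemma~\ref{lem:theta}, the bits $[a,b,b']_s^G$ and $[a',b,b']_s^G$ are equal or opposite.

Suppose that they are opposite. Then every embedding of $G$ puts the four branches at $s$ into the cyclic order $(a,b,a',b')$ or its reverse. Hence $[a,b,b']_s^G=[a,b,a']_s^G$. But the latter bit is located at the median of $\{a,a',b\}$, which lies on the side of $A$, a contradiction. So the two bits are equal, and $x_s(a,b,b')=x_s(a',b,b')$ by \eqref{eq:colouring}. The other condition for a split follows by symmetry.
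\end{cproof}

By Claim~\ref{claim:down}, every core of $\Fcal(G)$ in $E(H)$ is a core of $\Fcal(H)$. Conversely, let $Q$ be a core of $\Fcal(H)$, separated by the tuplet $s$. By Claim~\ref{claim:split}, no edge of $T(G)$ has at least two elements of $Q$ on each side. So the smallest subtree containing $Q$ has only one node $t$ of degree at least three, and $t$ separates $Q$. By Lemma~\ref{lem:theta}, all bits $[a,b,c]_s^G$ with $a,b,c\in Q$ are located at $t$. In particular, $t$ is a $3$-block or a tuplet.

Suppose that $t$ is a $3$-block. Choose an embedding $\phi$ of $G$ in which the values of the two bits at $t$ are their colours. Then for all distinct $a,b,c\in Q$,
\[
x_s(a,b,c)=\chi\bigl([a,b,c]_s^G\bigr)=[a,b,c]_s(\phi\restric H).
\]
So $x_s$ is a cyclic order on $Q$, although it is prime there. Hence $t$ is a tuplet. As $s$ is the only node of $T(H)$ that separates $Q$, Claim~\ref{claim:down} gives $x_t=\pm x_s$ on $Q$. Thus $Q$ is a core of $\Fcal(G)$.
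\end{proof}

This completes the proof of Theorem~\ref{thm:parity}, and so of Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}.

\section{Concluding remarks}\label{sec:conc}

The embeddings built in Section~\ref{sec:embed} agree with the given colouring on all $3$-blocks. So the orientations of $3$-blocks that occur in simultaneous embeddings are exactly those that occur in colourings. If there are any, they are described by a single list, in which two $3$-blocks share a part when their bits lie in the same component of the conflict graph. In this sense, the lists introduced in \cite{CT} capture all constraints that a temporal sequence places on its $3$-blocks.

The linear order of time is used only in the Rounding Lemma. There a largest set has just two neighbours, and two cyclic orders that agree on their common elements always have a common extension. For three cyclic orders this fails, as $(1,2,3)$, $(1,3,4)$ and $(1,4,2)$ show.

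Carmesin and Turner ask for the excluded minors for simultaneous embeddability of $2$-connected temporal sequences. Theorem~\ref{thm:parity} suggests the following approach.

\begin{oque}
Can the minor-minimal non-embeddable $2$-connected temporal sequences of planar graphs be classified in terms of the shortest odd cycles in their conflict graphs?
\end{oque}

\end{document}
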